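\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On separability in commutative semigroups]{On separability in finitely generated commutative semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separability, commutative semigroup, congruence, Green's relations, Dickson's Lemma}

\begin{document}

\begin{abstract}
Miller, O'Reilly, Quick and Ru\v{s}kuc showed that complete separability, strong subsemigroup separability and weak subsemigroup separability each characterise the finitely generated commutative semigroups with no infinite $\mathcal{H}$-class.
We give a short, self-contained proof of their theorem.
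It works directly with divisibility, and its main step is one application of Dickson's Lemma to the factorisations of a single element.
No structure theory of commutative semigroups is used.
\end{abstract}

\maketitle

\section{Introduction}

A separability condition asks that an element lying outside a subset of a semigroup should remain outside it in some finite quotient.
The best known such condition is residual finiteness, where the subset is a single point.
By a theorem of Mal'cev, it holds in all finitely generated commutative semigroups; see \cite{Carlisle, Lallement} for proofs.
Larger subsets can behave differently.
For instance, the positive integers map onto every finite quotient of $\mathbb{Z}$, so no such quotient keeps $0$ away from them.

Allowing the subset to be any finitely generated subsemigroup, any subsemigroup, or any subset at all gives, respectively, \emph{weak subsemigroup separability}, \emph{strong subsemigroup separability} and \emph{complete separability}.
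The last two were studied by Golubov \cite{Golubov}, and Kublanovski\u{\i} and Lesohin \cite{KL} proved them equivalent for finitely generated commutative semigroups.
Miller, O'Reilly, Quick and Ru\v{s}kuc \cite[Theorem 4.3]{MOQR}, whose terminology we follow, added two more equivalent conditions: weak subsemigroup separability, and finiteness of all $\mathcal{H}$-classes.
Related questions have since been considered for direct products \cite{OQR} and for monoid acts \cite{Miller}.

The aim of this note is to simplify the proof of the theorem in \cite{MOQR}.
That proof, the only one of the full statement known to us, relies on Sch\"utzenberger groups, Mal'cev's theorem, Rees quotients, the decomposition into archimedean components, and the structure of an archimedean semigroup with an idempotent.
None of these is needed below.
Section 2 contains the definitions and two elementary facts.
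In Section 3 we prove the theorem, and then deduce a version for individual elements and a criterion of Kublanovski\u{\i} and Lesohin.

\section{Preliminaries}

Throughout, $S$ is a commutative semigroup and $S^1$ is $S$ with an identity adjoined if it lacks one.
Zeroth powers are equal to $1$.
We write $\mathbb{N}=\{1,2,\dots\}$ and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$, and $\langle X\rangle$ is the subsemigroup generated by $X$.

A congruence has \emph{finite index} if its quotient is finite.
An element $h$ can be \emph{separated} from a set $T\subseteq S$ if its class $[h]_\sim$ under some finite index congruence $\sim$ is disjoint from $T$.
The semigroup $S$ is:
\begin{itemize}
\item \emph{completely separable} if each $h\in S$ can be separated from $S\setminus\{h\}$;
\item \emph{strongly subsemigroup separable} if each $h\in S$ can be separated from every subsemigroup not containing it;
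\item \emph{weakly subsemigroup separable} if each $h\in S$ can be separated from every finitely generated subsemigroup not containing it.
\end{itemize}

For $x,y\in S^1$, we write $x\mid y$ when $y\in xS^1$.
Since $S$ is commutative, the $\mathcal{H}$-class of $h\in S$ is
\[H_h=\{s\in S : h\mid s \text{ and } s\mid h\}.\]
Suppose that $h,a\in S$ and $ha\mid h$, say $h=hab$ with $b\in S^1$.
Then $h=ha^nb^n$ for every $n\in\mathbb{N}$, so all the elements $ha^n$ lie in $H_h$.
Moreover, for any congruence $\sim$ (including equality) and any $n,p\in\mathbb{N}$, multiplication by $b^n$ gives
\begin{equation}\label{cancel}
ha^n\sim ha^{n+p}\quad\Longrightarrow\quad h\sim ha^p.
\end{equation}

The other fact we need concerns the componentwise order on $\mathbb{N}_0^k$.

\begin{lem}[Dickson \cite{Dickson}]\label{dickson}
A set $F\subseteq\mathbb{N}_0^k$ has finitely many minimal elements, and each member of $F$ lies above one of them.
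\end{lem}

\begin{proof}
Any infinite sequence in $\mathbb{N}_0$ has an infinite non-decreasing subsequence.
Passing to subsequences one coordinate at a time, the same holds in $\mathbb{N}_0^k$.
As distinct minimal elements are incomparable, there cannot be infinitely many.
The second assertion holds because only finitely many tuples lie below a given one.
\end{proof}

\section{Finitely Generated Commutative Semigroups}

We first indicate what is taken from earlier work.
To isolate an element $h$, the authors of \cite{MOQR} use a congruence generated by pairs $(a^n,a^{n+p})$, with $n$ supplied by Dickson's Lemma, and so do we.
They find $n$ after passing to a Rees quotient and analysing its archimedean components, with separate cases according to whether $H_h$ is a group.
The simplification here is to apply Dickson's Lemma to the factorisations of $h$ itself (Lemma \ref{key}), which makes that analysis unnecessary.
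Our argument for $(3)\Rightarrow(4)$ below condenses ideas from \cite[Example 2.5, Lemma 3.5 and Proposition 3.8]{MOQR}.
No result of that paper is assumed.

The theorem to be proved is the following.

\begin{thm}[{\cite[Theorem 4.3]{MOQR}}]\label{main}
For a finitely generated commutative semigroup $S$, these conditions are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $S$ is completely separable;
\item[\textup{(2)}] $S$ is strongly subsemigroup separable;
\item[\textup{(3)}] $S$ is weakly subsemigroup separable;
\item[\textup{(4)}] all $\mathcal{H}$-classes of $S$ are finite.
\end{enumerate}
\end{thm}

From now on, fix generators $a_1,\dots,a_k$ of $S$.
For $v\in\mathbb{N}_0^k$ put $\pi(v)=a_1^{v_1}\cdots a_k^{v_k}$, so that $\pi:\mathbb{N}_0^k\to S^1$ is a surjective homomorphism.
Let $\varepsilon_i$ be the $i$th unit vector.
We need two lemmas, the first of which is a direct form of a standard fact about Sch\"utzenberger groups.

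\begin{lem}\label{finite}
Let $h\in S$.
Then $H_h$ is finite if and only if, for each $i$ with $ha_i\mid h$, there is $p_i\in\mathbb{N}$ such that $ha_i^{p_i}=h$.
\end{lem}

\begin{proof}
If $H_h$ is finite and $ha_i\mid h$, then two terms of the sequence $ha_i,ha_i^2,\dots$ in $H_h$ coincide, and \eqref{cancel} provides $p_i$.

Conversely, let $s\in H_h$ and write $s=h\pi(v)$.
Whenever $v_i>0$ we have $ha_i\mid s\mid h$, so $v_i$ may be reduced modulo $p_i$ without changing $s$.
This leaves finitely many possibilities for $s$.
\end{proof}

\begin{lem}\label{key}
For each $h\in S$ there is $n\in\mathbb{N}$ with the following property: if $xa_i^m=h$, where $x\in S^1$, $1\leq i\leq k$ and $m\geq n$, then
\[ha_i\mid xa_i^n\mid h.\]
\end{lem}

\begin{proof}
By Lemma \ref{dickson}, we can choose $n$ strictly larger than every coordinate of every minimal element of $\pi^{-1}(h)$.
Suppose that $xa_i^m=h$ with $m\geq n$, and write $x=\pi(v)$.
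Then $v+m\varepsilon_i$ belongs to $\pi^{-1}(h)$, so it lies above a minimal element $u$ of this set.
Since $u_i\leq n-1$, we even have $u\leq v+(n-1)\varepsilon_i$.
Applying $\pi$ gives $h\mid xa_i^{n-1}$, and therefore $ha_i\mid xa_i^n\mid xa_i^m=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold by definition.

$(3)\Rightarrow(4)$.
Let $h,a\in S$ satisfy $h=hab$ for some $b\in S^1$.
By Lemma \ref{finite}, it is enough to show that $h=ha^p$ for some $p\in\mathbb{N}$.

Any finite index congruence relates two terms of the sequence $ha,ha^2,\dots$, and hence, by \eqref{cancel}, relates $h$ to one of its terms.
So $h$ cannot be separated from $\langle ha,a\rangle$.
By (3), it belongs to this subsemigroup, and thus
\begin{equation}\label{power}
h=h^ra^q\quad\text{for some }r\in\mathbb{N}_0,\ q\in\mathbb{N}.
\end{equation}
If $r=1$ we are done.
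Otherwise $h=h^2c$ for some $c\in S^1$: this is clear for $r\geq2$, and for $r=0$ we have $h=ha^qb^q=h^2b^q$.
The element $e=hc\in S$ then satisfies $he=h$ and $e=eab$.
By the latter equation, the argument giving \eqref{power} applies to $e$, so $e=e^ta^p$ for some $t\in\mathbb{N}_0$ and $p\in\mathbb{N}$.
Multiplying by $h$ yields $h=ha^p$.

$(4)\Rightarrow(1)$.
Let $h\in S$, and take $n$ from Lemma \ref{key}.
Take $p_i$ from Lemma \ref{finite} when $ha_i\mid h$, and put $p_i=1$ for the remaining $i$.
Let $\sim$ be the equivalence relation on $S$ generated by the pairs
\begin{equation}\label{pairs}
(xa_i^n,\ xa_i^{n+p_i})\qquad(x\in S^1,\ 1\leq i\leq k).
\end{equation}
This set of pairs is closed under multiplication by elements of $S$, so $\sim$ is a congruence.
It has finite index, since every element is related to some $\pi(v)$ with $v_i<n+p_i$ for all $i$.

Suppose that one member of a pair \eqref{pairs} equals $h$.
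By Lemma \ref{key}, we have $ha_i\mid xa_i^n\mid h$.
In particular $ha_i^{p_i}=h$, and $xa_i^n=hy$ for some $y\in S^1$.
Hence
\[xa_i^{n+p_i}=ha_i^{p_i}y=hy=xa_i^n,\]
so both members equal $h$.
No pair therefore links $h$ to a different element, and $[h]_\sim=\{h\}$.
\end{proof}

The last part of the proof involves only one $\mathcal{H}$-class, and so it gives a statement about individual elements.

\begin{cor}
An element $h$ of a finitely generated commutative semigroup $S$ can be separated from $S\setminus\{h\}$ if and only if $H_h$ is finite.
\end{cor}

\begin{proof}
Sufficiency was shown in the proof of $(4)\Rightarrow(1)$.
Conversely, let $\sim$ have finite index with $[h]_\sim=\{h\}$.
If $ha_i\mid h$, then \eqref{cancel} gives $h\sim ha_i^p$ for some $p\in\mathbb{N}$, and so $h=ha_i^p$.
Now apply Lemma \ref{finite}.
\end{proof}

We also recover a criterion from \cite{KL}, in the form reported in \cite[Corollary 4.2]{MOQR}.

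\begin{cor}
The conditions of Theorem \ref{main} are also equivalent to:
\begin{enumerate}
\item[\textup{(5)}] whenever $h,a\in S$ and $h\in\bigcap_{n\in\mathbb{N}}a^nS$, there is $p\in\mathbb{N}$ with $h=ha^p$.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(5)$.
Take a finite index congruence with $[h]_\sim=\{h\}$, and $n,p\in\mathbb{N}$ with $a^n\sim a^{n+p}$.
Writing $h=xa^n$, we get $h\sim xa^{n+p}=ha^p$, so $h=ha^p$.

$(5)\Rightarrow(4)$.
If $h=ha_ib$, then $h=a_i^n(hb^n)\in a_i^nS$ for all $n$.
Thus (5) supplies the exponents required in Lemma \ref{finite}.
\end{proof}

\begin{rem}
Dickson's Lemma is itself a special case of Theorem \ref{main}, so some argument of its kind is to be expected in any proof.
Indeed, let $I$ be the ideal of $\mathbb{N}_0^k$ generated by a non-empty set $F$; the two sets have the same minimal elements.
The Rees quotient $\mathbb{N}_0^k/I$ has singleton $\mathcal{H}$-classes, so by the theorem $I$ is a class of a finite index congruence $\sim$ on $\mathbb{N}_0^k$.
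For each $i$, choose $n_i,p_i\in\mathbb{N}$ with $n_i\varepsilon_i\sim(n_i+p_i)\varepsilon_i$.
If $v\in I$ and $v_i\geq n_i+p_i$, then $v-p_i\varepsilon_i\in I$.
Hence the minimal elements of $I$ have bounded coordinates, and there are finitely many of them.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Carlisle}
W.~H. Carlisle, \emph{Residual finiteness of finitely generated commutative semigroups}, Pacific J. Math. \textbf{36} (1971), 99--101.

\bibitem{Dickson}
L.~E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem{Golubov}
\`E.~A. Golubov, \emph{Finite separability in semigroups}, Sibirsk. Mat. Zh. \textbf{11} (1970), 1247--1263.

\bibitem{KL}
S.~I. Kublanovski\u{\i} and M.~M. Lesohin, paper reviewed as MR541122. The original was not consulted; its results are cited from the account in \cite[Section 4]{MOQR}.

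\bibitem{Lallement}
G. Lallement, \emph{On a theorem of Malcev}, Proc. Amer. Math. Soc. \textbf{30} (1971), 49--54.

\bibitem{Miller}
C. Miller, \emph{Separability conditions in acts over monoids}, arXiv:2110.03419.

\bibitem{MOQR}
C. Miller, G. O'Reilly, M. Quick and N. Ru\v{s}kuc, \emph{On separability finiteness conditions in semigroups}, J. Aust. Math. Soc. \textbf{113} (2022), 402--430. Numbering follows arXiv:2006.08499.

\bibitem{OQR}
G. O'Reilly, M. Quick and N. Ru\v{s}kuc, \emph{On separability properties in direct products of semigroups}, Monatsh. Math. \textbf{197} (2022), 333--352.

\end{thebibliography}

\end{document}
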